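\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[2-type surfaces and polyharmonic hypersurfaces]{On 2-type surfaces and cohomogeneity one polyharmonic hypersurfaces in the Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $2$-type surface in $\R^3$ is an open part of a circular cylinder. This settles B.-Y. Chen's classification problem for finite type surfaces, and his conjecture on the compact ones, in the case of type two. The result is local and requires no symmetry. We also show that, for every $k$, the only non-minimal $k$-harmonic hypersurfaces of $\R^{n+1}$ which are invariant under a compact group of cohomogeneity two are the circular cones recently found by Fu, Luo and Yang. Both proofs rest on elimination in an overdetermined system by means of a homogeneous resultant.
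\end{abstract}

\subjclass[2020]{53A05, 53A07, 53C42, 58E20}
\keywords{Finite type surfaces, $2$-type surfaces, polyharmonic immersions, cohomogeneity one hypersurfaces, resultants}

\maketitle

\section{Introduction}

Let $\varphi:M^n\to\R^{n+1}$ be an immersion of a connected manifold, and let $\Delta=\operatorname{div}\grad$ be the Laplacian of the induced metric. Following B.-Y. Chen (see \cite{C91,C13}), one says that $\varphi$ is of \emph{$k$-type} if
\[
\varphi=\varphi_0+\varphi_1+\dots+\varphi_k,\qquad \Delta\varphi_j=-\lambda_j\varphi_j\quad(1\le j\le k),
\]
where $\varphi_0$ is constant, the other maps are not, and the $\lambda_j$ are distinct. If one of the $\lambda_j$ vanishes, $\varphi$ is of \emph{null} $k$-type. The immersion is of \emph{finite type} if it is of $k$-type for some $k$. It is called \emph{$k$-harmonic} if $\Delta^k\varphi=0$, and \emph{biharmonic} if this holds with $k=2$.

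Denote by $\eta$ a unit normal, by $A$ the shape operator, and put $f=\trace A$. We shall use the standard formulas
\begin{equation}\label{beltrami}
\Delta\varphi=f\eta,\qquad
\Delta(f\eta)=(\Delta f-|A|^2f)\,\eta-2A(\grad f)-f\grad f .
\end{equation}
Finite type and $k$-harmonic hypersurfaces both satisfy an equation
\begin{equation}\label{general}
P(\Delta)(f\eta)=0 ,
\end{equation}
where $P$ is a real monic polynomial. This system is overdetermined, because its normal and tangent components must vanish simultaneously.

Chen asked for the classification of the finite type surfaces of $\R^3$. The expected answer is that they are the minimal surfaces, the spheres and the circular cylinders, and he conjectured in particular that the spheres are the only compact ones (\cite[Problem~1 and Conjecture~1]{C13}). For type one this is Takahashi's theorem. The expected answer has been confirmed for surfaces of several special shapes, such as tubes, ruled surfaces and quadrics (see \cite{C13}), and some surfaces of revolution \cite{CI}. It also holds for surfaces of constant mean curvature \cite{HV93}.

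As for type two, Chen proved that null $2$-type surfaces are circular cylinders \cite{C88}. The same is true of $2$-type surfaces on which $\ip{\Delta\varphi}{\varphi-\varphi_0}$ is constant \cite{JJ}, and a compact $2$-type hypersurface cannot have constant mean curvature \cite{CL}. To the best of our knowledge, the existence of non-null $2$-type surfaces has remained undecided, even in the compact case. Our main result answers this question.

\begin{theorem}\label{main1}
Let $\varphi:M^2\to\R^3$ be an immersion of a connected surface such that
\begin{equation}\label{twotype}
\Delta^2\varphi+c_1\Delta\varphi+c_0\,\varphi+\xi=0
\end{equation}
for some $c_0,c_1\in\R$ and $\xi\in\R^3$. Then $M$ is minimal, or an open part of a sphere, or an open part of a circular cylinder. In particular, every $2$-type surface in $\R^3$ is an open part of a circular cylinder, and none is compact.
\end{theorem}

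Our method comes from the work of Montaldo, Oniciuc and Ratto \cite{MOR}, who developed an idea of Hasanis and Vlachos \cite{HV95}. They considered biharmonic hypersurfaces which are invariant under a group of cohomogeneity two. They observed that the normal and tangent equations lead to a \emph{homogeneous} resultant, so that the profile curve of a non-minimal solution would have to be a ray. Biharmonic hypersurfaces have since been shown to be minimal without any symmetry \cite{FHY,W}.

Maeta \cite{Ma} conjectured that $k$-harmonic submanifolds are minimal for every $k$. Ratto \cite{Ra} derived the equations of $SO(p)\times SO(q)$-invariant triharmonic hypersurfaces and discussed their compatibility. Very recently Fu, Luo and Yang \cite{FLY} disproved Maeta's conjecture. They showed that the circular cone
\begin{equation}\label{cones}
\bigl\{\,s\,(\rho\,x,\sqrt{1-\rho^2}\,)\ :\ s>0,\ x\in\mathbb S^{n-1}\bigr\},\qquad
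\rho^2=\frac{n-1}{(2j-3)(2j-n-1)},
\end{equation}
is $j$-harmonic when $n$ is odd and $3\le n\le 2j-3$. The elimination that we need for Theorem~\ref{main1} works for equations of any order, and it shows that there are no other invariant counterexamples.

\begin{theorem}\label{main2}
Let $G\subset O(n+1)$, $n\ge2$, be a compact connected group whose principal orbits have codimension two in $\R^{n+1}$, and let $k\ge2$. A connected $G$-invariant $k$-harmonic hypersurface is either minimal or congruent to an open part of a cone \eqref{cones}, with $n$ odd, $3\le n\le 2j-3$ and $j\le k$.
\end{theorem}

\begin{remark}
The case $c_0=0$, $\xi=0$ of Theorem~\ref{main1} is due to Chen (see \cite{C88,C91}). In Theorem~\ref{main2}, the case $k=2$ is the theorem of \cite{MOR}, and the case in which $M$ is assumed to be a circular cone is \cite[Theorem~1.2]{FLY}. We do not settle Chen's conjecture for surfaces of type three or more.
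\end{remark}

Section~\ref{sec:red} contains the equations of the profile curve and the discussion of straight profiles. In Section~\ref{sec:elim} we carry out the elimination. The two theorems are proved in Section~\ref{sec:proofs}.

\section{The reduced equations for cohomogeneity two actions}\label{sec:red}

We refer to \cite{HL,MOR,PT} for the following facts. A group $G$ as in Theorem~\ref{main2} admits a plane $\R^2\subset\R^{n+1}$ which meets all the orbits orthogonally. The singular orbits meet this plane along $d$ lines through the origin, the \emph{walls}, where $d\in\{1,2,3,4,6\}$. The walls have unit normals $N_1,\dots,N_d$ and multiplicities $m_j\ge1$, with $\sum m_j=n-1$. The reflection in a wall permutes the walls and preserves the multiplicities. The principal orbit through $x\in\R^2$ has curvature normals $-N_j/\ip{N_j}{x}$, with multiplicities $m_j$, and its equivariant normal fields are parallel. When $d=1$ the invariant hypersurfaces are the rotational ones.

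The principal orbits in a connected $G$-invariant hypersurface form a connected, dense open set, which is generated by a \emph{profile curve} $\gamma(s)$ in $\R^2$. We take $s$ to be arc length and identify $\R^2$ with $\C$. We write $T=\gamma'=e^{i\theta}$, $\eta=iT$ and $\kappa=\theta'$, and we put
\[
w_j=\ip{N_j}{\gamma},\qquad \sigma_j=\frac{\ip{N_j}{T}}{w_j},\qquad
\mu_j=-\frac{\ip{N_j}{\eta}}{w_j},\qquad \sigma=\sum_j m_j\sigma_j .
\]
The principal curvatures are $\kappa$ and the $\mu_j$, so that $f=\kappa+\sum m_j\mu_j$. An equivariant vector field which is normal to the orbits is described by a map $Y(s)=xT+y\eta\in\R^2$. Its Laplacian is described by
\begin{equation}\label{Lreal}
\begin{aligned}
LY&=Y''+\sigma Y'-\sum_j m_j\frac{\ip{N_j}{Y}}{w_j^2}\,N_j\\
&=Y''+\sigma Y'-\sum_j m_j(\sigma_jx-\mu_jy)(\sigma_jT-\mu_j\eta).
\end{aligned}
\end{equation}
It is convenient to introduce
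\begin{equation}\label{ab}
a_j=\sigma_j+i\mu_j=\frac{e^{i\theta}\,\overline{N_j}}{w_j},\qquad
b_j=\sigma_j-i\mu_j=\frac{e^{-i\theta}N_j}{w_j},
\end{equation}
and to represent $Y$ by the pair $(u,v)=(x+iy,\,x-iy)$. Then $f\eta$ corresponds to $i(f,-f)$. Writing $D=d/ds$, we obtain the following statement from \eqref{Lreal} and \eqref{ab}.

\begin{proposition}
Along any profile curve
\begin{equation}\label{structure}
a_j'=(i\kappa-\sigma_j)\,a_j,\qquad b_j'=(-i\kappa-\sigma_j)\,b_j ,
\end{equation}
and the operator $L$ takes the form
\begin{equation}\label{Lcomplex}
L\begin{pmatrix}u\\ v\end{pmatrix}=
\begin{pmatrix}
(D+i\kappa+\sigma)(D+i\kappa)u-\frac12\sum_j m_jb_j(a_ju+b_jv)\\[2pt]
(D-i\kappa+\sigma)(D-i\kappa)v-\frac12\sum_j m_ja_j(a_ju+b_jv)
\end{pmatrix}.
\end{equation}
The hypersurface satisfies \eqref{general} if and only if
\begin{equation}\label{reduced}
P(L)(f,-f)=0 .
\end{equation}
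\end{proposition}

We deal at once with straight profiles.

\begin{proposition}\label{lines}
Suppose that $\gamma$ is a segment, $f\not\equiv0$ and $L^{k-1}(f\eta)=0$. Then $d=1$, and $\gamma$ generates an open part of one of the cones in Theorem~\ref{main2}.
\end{proposition}

\begin{proof}
All the functions involved are rational in $s$, so the equation holds on the whole line through $\gamma$. If this line were parallel to the $j$-th wall, then $L^{k-1}(f\eta)$ would tend to $(-m_j\mu_j^2)^{k-1}m_j\mu_j\eta\ne0$ as $s\to\infty$. Hence the line meets every wall.

Assume that $d\ge2$ and that the line misses the origin. Then it crosses some wall obliquely, say for $s=0$ at the point $tW$, where $|W|=1$ and $t\ne0$. Let $N$ and $m$ be the normal and the multiplicity of this wall. By the reflection symmetry, the sum of $m_j\ip{N_j}{N}/\ip{N_j}{W}$ over the other walls is zero. Therefore
\[
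\sigma=\frac ms+c+O(s),\qquad c=\frac{(n-1-m)\ip{T}{W}}{t}\ne0 .
\]
We have $L^l(f\eta)=O(s^{-1-2l})$, and we write
\[
\ip{L^l(f\eta)}{W}=s^{-1-2l}\bigl(y_l+c\,z_l\,s+O(s^2)\bigr).
\]
Here $y_0\ne0$ because the crossing is oblique, and we choose the sign of $W$ so that $y_0>0$. With $e=-1-2l$, formula \eqref{Lreal} gives
\[
y_{l+1}=e(e+m-1)\,y_l,\qquad z_{l+1}=(e+1)(e+m)\,z_l+e\,y_l .
\]
If $m$ is odd, no $y_l$ vanishes. If $m$ is even, then $z_1=-y_0$, and by induction $(-1)^ly_l\ge0$ and $(-1)^lz_l>0$ for $1\le l\le m/2$. For $l\ge m/2$ we have $y_l=0$ and $(e+1)(e+m)\ne0$. Thus $z_l\ne0$ for all $l\ge1$. In both cases $L^{k-1}(f\eta)\neq0$, a contradiction.

We may therefore assume that $w_j=s\ip{N_j}{T}$ for all $j$. Then $f=f_0/s$ with $f_0\ne0$. Writing now $m=n-1$, we have
\[
L=D^2+\frac ms\,D-\frac{B}{s^2},\qquad B=\sum_j m_j\frac{N_j\otimes N_j}{\ip{N_j}{T}^2}.
\]
Since $\ip{BT}{T}=m$ and $\ip{BT}{\eta}=-f_0\neq0$, the eigenvalues of $B$ satisfy $0\le\Lambda_1<m<\Lambda_2$, and $\eta$ has a non-zero component along each eigenvector. Consequently each eigenvalue equals $e(e+m-1)$ for some $e=3-2j$ with $2\le j\le k$.

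A positive number of this form is at least $m$, so $\Lambda_1=0$. It follows that $m$ is even, and that $d=1$, since otherwise $B$ is positive definite. Finally, with $\rho=|\ip{N_1}{T}|$,
\[
m/\rho^2=\Lambda_2=(2j-3)(2j-n-1),
\]
and $\Lambda_2>m$ means that $2j-3\ge n$.
\end{proof}

\section{Elimination by means of a homogeneous resultant}\label{sec:elim}

In this section \eqref{structure}--\eqref{reduced} are treated as abstract differential equations, in which $\sigma_j=(a_j+b_j)/2$ and $\mu_j=(a_j-b_j)/2i$. Consider the polynomial ring
\[
\mathcal R=\C[a_1,\dots,a_d,b_1,\dots,b_d,\kappa,\kappa',\kappa'',\dots].
\]
We give weight $1$ to $a_j$ and $b_j$, and weight $l+1$ to $\kappa^{(l)}$. Through \eqref{structure}, $D$ becomes a derivation of $\mathcal R$ which raises the weight by one.

Let $P$ have degree $\ell\ge1$, and define two scalar differential operators by
\[
P(L)(y,-y)=(\mathcal Uy,-\mathcal Vy).
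\]
They are monic of order $2\ell$, and their coefficients of $D^{2\ell-r}$ are elements of $\mathcal R$ of weight at most $r$. Let $\operatorname{Res}_P\in\mathcal R$ be the determinant of the coefficients of $1,D,\dots,D^{4\ell-1}$ in the $4\ell$ operators $D^r\mathcal U$, $D^r\mathcal V$, $0\le r<2\ell$. This is the classical differential analogue of Sylvester's resultant. Its weight is at most $4\ell^2$, and its component of weight $4\ell^2$ is $\operatorname{Res}_{x^\ell}$.

Let $\mathcal J_\ell\subset\mathcal R$ be the homogeneous ideal generated by the two components of $L^\ell(f,-f)$, by $\operatorname{Res}_{x^\ell}$, and by all their derivatives. Let $\mathcal C_\ell$ be its zero set. The first component of $P(L)(f,-f)$ is $\kappa^{(2\ell)}$ plus a polynomial in
\begin{equation}\label{gens}
a_j,\ b_j,\ \kappa,\ \kappa',\dots,\ \kappa^{(2\ell-1)} .
\end{equation}
Hence $\mathcal C_\ell$ is a weighted affine cone in the finitely many variables \eqref{gens}. As $D\mathcal J_\ell\subset\mathcal J_\ell$, each of its points is the initial value of a local holomorphic solution which remains in $\mathcal C_\ell$.

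\begin{lemma}\label{relations}
A smooth solution of \eqref{structure} and \eqref{reduced} on an interval is analytic. If $f\ne0$ on the interval, then each of the above generators of $\mathcal J_\ell$ coincides along the solution with a polynomial of smaller weight. If moreover $P=x^\ell$, the solution lies in $\mathcal C_\ell$.
\end{lemma}

\begin{proof}
The functions \eqref{gens} solve a polynomial system of first order, so they are analytic. Since $\mathcal Uf=\mathcal Vf=0$, the non-zero vector $(f,f',\dots,f^{(4\ell-1)})$ is in the kernel of the matrix which defines $\operatorname{Res}_P$. Thus $\mathcal Uf$, $\mathcal Vf$, $\operatorname{Res}_P$ and their derivatives vanish along the solution. They differ from the corresponding generators by terms of smaller weight, and these terms are absent when $P=x^\ell$.
\end{proof}

Our goal is to show that $\mathcal C_\ell$ meets $\{b_1=\dots=b_d=0\}$ only at the origin. This requires an arithmetic fact. We write $(x)_r=x(x+1)\cdots(x+r-1)$, and we recall the Chu--Vandermonde identity (see \cite{AAR}):
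\begin{equation}\label{CV}
\sum_{r=0}^h\frac{(-h)_r\,(x)_r}{r!\,(y)_r}=\frac{(y-x)_h}{(y)_h}.
\end{equation}

\begin{lemma}\label{arith}
Let $m$ be a positive integer and $\alpha\in\C\setminus\{0\}$. Put
\[
p_j=(\alpha-2j)\bigl((m+1)\alpha-2j-1\bigr),\qquad
q_j=(\alpha+2j-2)\bigl(2j-1-(m-1)\alpha\bigr),
\]
and define $(u_1,v_1)=(1,-1)$, $u_{j+1}=p_ju_j$, $v_{j+1}=q_jv_j-2m\alpha^2u_j$. Then $(u_j,v_j)\ne(0,0)$ for all $j\ge1$.
\end{lemma}

\begin{proof}
We may assume that $p_J=0$ for some $J\ge1$, that is, $\alpha=2J$ or $(m+1)\alpha=2J+1$. In both cases $J$ is unique, and $q_j\ne0$ for $j>J$. So it suffices to show that $v_{J+1}\ne0$.

\emph{Case 1: $\alpha$ is not an integer.} Using $m\alpha=2J+1-\alpha$ we find
\[
p_j=2(\alpha-2j)(J-j),\qquad q_j=2(\alpha+2j-2)(\alpha+j-J-1).
\]
The numbers $\tau_j=(u_j+v_j)/2$ satisfy $\tau_1=0$ and
\[
\tau_{j+1}=q_j\tau_j-2\bigl((2j-1)\alpha+J+1-2j\bigr)u_j .
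\]
By induction, $u_j/2^{j-1}$ is a polynomial in $\alpha$ with integer coefficients and of degree at most $j-1$. Likewise $-\tau_{j+1}/2^j$ is a \emph{monic} polynomial in $\alpha$ with integer coefficients and of degree $2j-1$. As $\alpha$ is rational but not an integer, $v_{J+1}=2\tau_{J+1}\ne0$.

\emph{Case 2: $\alpha$ is an odd integer.} Then $m$ is even, and the above expressions for $p_j$ and $q_j$ still hold. The only positive index for which $q_j=0$ is $j_0=J+1-\alpha$. Hence
\[
v_{J+1}=-2m\alpha^2\sum_{j=j_0}^J t_j,\qquad t_j=u_j\,q_{j+1}\cdots q_J,\qquad t_{j_0}\ne0 .
\]
Let $x=j_0-\alpha/2=((m-2)\alpha+1)/2>0$. From $t_{j+1}/t_j=p_j/q_{j+1}$ we get
\[
\frac{t_{j_0+r}}{t_{j_0}}=\frac{(1-\alpha)_r\,(x)_r}{r!\,(x+\alpha)_r}.
\]
By \eqref{CV}, these ratios add up to $(\alpha)_{\alpha-1}/(x+\alpha)_{\alpha-1}\ne0$.

\emph{Case 3: $\alpha=2J$.} Now no $q_j$ vanishes. Let $x=(3-(m-1)\alpha)/2$, which is half an odd integer. Solving the recursion, we obtain
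\[
-\frac{v_{J+1}}{q_1\cdots q_J}=1+\frac{2m\alpha\,S}{1-(m-1)\alpha},\qquad
S=\sum_{h=0}^{J-1}\frac{(1-J)_h\,(x-\alpha)_h}{(1+J)_h\,(x)_h}.
\]
It is enough to prove that the rational number $S$ has odd denominator. By \eqref{CV},
\begin{gather*}
\frac{(x-\alpha)_h}{(x)_h}=\sum_{r=0}^h(-1)^r\binom hr\frac{(\alpha)_r}{(x)_r},\\
\sum_{h=r}^{J-1}\binom hr\frac{(1-J)_h}{(1+J)_h}=\frac{J\,(1-J)_r}{(2J-1)(2J-2)\cdots(2J-1-r)} .
\end{gather*}
Therefore
\[
S=\frac{J}{2J-1}\sum_{r=0}^{J-1}\frac{(J-1)(J-2)\cdots(J-r)}{(2J-2)(2J-3)\cdots(2J-1-r)}\;\frac{(\alpha)_r}{(x)_r}.
\]
The even numbers among $2J-2,\dots,2J-1-r$ are $2(J-1),\dots,2(J-\lceil r/2\rceil)$. So the first fraction in the sum has $2$-adic valuation at least $-\lceil r/2\rceil$. The second has valuation at least $r$, and the claim follows.
\end{proof}

\begin{proposition}\label{key}
The origin is the only point of $\mathcal C_\ell$ at which $b_1=\dots=b_d=0$. The same holds with the $a_j$ in place of the $b_j$.
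\end{proposition}

\begin{proof}
The second statement follows from the first by complex conjugation. Suppose that the first is false. The set $\mathcal C_\ell\cap\{b_1=\dots=b_d=0\}$ is invariant under the weighted dilations and, by \eqref{structure}, under the flow of $D$. Let $\mathcal Z$ be minimal among its algebraic subsets which have both invariance properties and contain a point other than the origin.

Suppose that all the $a_j$ vanish on $\mathcal Z$. For a solution in $\mathcal Z$ and a primitive $\theta$ of $\kappa$, the equation $L^\ell(f,-f)=0$ says that $D^{2\ell+1}e^{\pm i\theta}=0$. Two polynomials with product $1$ are constant, so $\kappa=0$ and $\mathcal Z=\{0\}$, which is excluded.

Hence some $a_j$ does not vanish identically on $\mathcal Z$. The hyperplane $\{a_j=0\}$ is invariant, so by minimality it meets $\mathcal Z$ only at the origin. Thus $\dim\mathcal Z=1$, and a non-zero solution in $\mathcal Z$ is obtained from its initial value by dilations with some factor $\lambda(s)$. Since $D$ raises weights by one, $\lambda'/\lambda^2$ is constant. After a translation of $s$, the functions $\kappa,a_1,\dots,a_d$ are therefore either all constant, or all constant multiples of $1/s$. Let $m\ge1$ be the sum of those $m_j$ for which $a_j\ne0$.

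In the constant case, \eqref{structure} gives $\sigma_j=i\kappa\ne0$ and $\mu_j=\kappa$ whenever $a_j\neq0$. Then $f=(m+1)\kappa$, and the first component of $L^\ell(f,-f)$ is $(-(m+1)\kappa^2)^\ell f\ne0$, a contradiction.

In the other case, \eqref{structure} shows that there is $\alpha\ne0$ such that
\[
i\kappa=\frac{\alpha-1}{s},\qquad a_j\in\Bigl\{0,\frac{2\alpha}{s}\Bigr\},\qquad if=\frac{(m+1)\alpha-1}{s}.
\]
For constant $u$ and $v$, \eqref{Lcomplex} becomes
\[
L\bigl(s^e(u,v)\bigr)=s^{e-2}\bigl(p(e)\,u,\ q(e)\,v-2m\alpha^2u\bigr),
\]
where
\[
p(e)=(e+\alpha-1)\bigl(e+(m+1)\alpha-2\bigr),\qquad q(e)=(e-\alpha+1)\bigl(e+(m-1)\alpha\bigr).
\]
Now $p(1-2j)=p_j$ and $q(1-2j)=q_j$, so Lemma~\ref{arith} forces $f=0$. Hence $\alpha=1/(m+1)\le1/2$, and
\[
p(e)=(e-1+\alpha)(e-1),\qquad q(e)=(e+1-\alpha)(e+1-2\alpha).
\]

This last solution is excluded by the resultant. Since $\operatorname{Res}_{x^\ell}$ vanishes along it, there are operators $\mathcal A,\mathcal B\in\C(s)[D]$ of order less than $2\ell$, not both zero, such that $\mathcal{AU}=\mathcal{BV}$; here $\mathcal U$ and $\mathcal V$ correspond to $P=x^\ell$. The operator $\mathcal{AU}$ is non-zero and has order less than $4\ell$. It annihilates the local kernels of $\mathcal U$ and $\mathcal V$, each of which has dimension $2\ell$. So these kernels have a non-zero intersection. The intersection is invariant under $sD$, and hence it contains a power $s^e$. That is, $L^\ell(s^e(1,-1))=0$.

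It follows that the sequence of exponents $e,e-2,e-4,\dots$ contains a zero $e_0\in\{1,1-\alpha\}$ of $p$. For the exponents down to $e_0$ inclusive we have $p\ge0$ and $q>0$. So we arrive at a vector $s^{e_0-2}(0,v)$ with $v<0$. The remaining exponents are at most $-1$, while both zeros of $q$ are greater than $-1$. Thus no iterate vanishes, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main1}]
Put
\[
Z=c_0\varphi+\xi,\qquad \zeta=\ip{Z}{\eta},\qquad r=\tfrac12c_0|\varphi|^2+\ip{\xi}{\varphi}.
\]
Then $\grad r=Z^\top$ and $|Z|^2=2c_0r+|\xi|^2$. Since $dZ=c_0\,d\varphi$, we have
\begin{equation}\label{dZ}
\nabla Z^\top=c_0I+\zeta A,\qquad \grad\zeta=-AZ^\top .
\end{equation}
By \eqref{beltrami}, the tangent and normal components of \eqref{twotype} are
\begin{equation}\label{TN}
(2A+fI)\grad f=Z^\top,\qquad \Delta f=(|A|^2-c_1)f-\zeta .
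\end{equation}

It suffices to prove that $f$ is constant. Indeed, in that case $Z^\top=0$, so $\zeta$ is constant, and if $f\ne0$ then $|A|^2$ is constant too. A non-minimal surface with constant principal curvatures is an open part of a sphere or of a circular cylinder. The last assertion of the theorem follows as well, because a $2$-type surface satisfies an equation \eqref{twotype}, while minimal surfaces and spheres are of $1$-type.

Suppose then that $f$ is not constant. We can work on an open set where $f\neq0$, $df\ne0$ and the principal curvatures $\kappa_1,\kappa_2$ are distinct. Let $E_1,E_2$ be an orthonormal principal frame, with $\nabla_{E_2}E_1=\omega_1E_2$ and $\nabla_{E_1}E_2=\omega_2E_1$. Put
\[
f_j=E_jf,\qquad t=\kappa_2-\kappa_1,\qquad \nu_j=2\kappa_j+f ,
\]
so that $\nu_1=2f-t$, $\nu_2=2f+t$ and $\ip{Z}{E_j}=\nu_jf_j$. The Codazzi equations read
\begin{equation}\label{codazzi}
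E_1\kappa_2=-t\,\omega_1,\qquad E_2\kappa_1=t\,\omega_2 ,
\end{equation}
and the first equation in \eqref{dZ} gives, for $\{j,h\}=\{1,2\}$,
\begin{equation}\label{hess}
E_h(\nu_jf_j)=\omega_j\nu_hf_h,\qquad E_j(\nu_jf_j)=c_0+\zeta\kappa_j-\omega_h\nu_hf_h .
\end{equation}
After shrinking the open set and possibly renumbering, we are in one of the two cases below.

\smallskip
\emph{Case 1: $f_1f_2\ne0$.} The vector fields $D_j=E_j/f_j$ satisfy $D_jf=1$ and $D_jr=\nu_j$. As $\nu_1\ne\nu_2$, the functions $(f,r)$ are local coordinates, in which $D_j=\partial_f+\nu_j\partial_r$. By \eqref{dZ},
\[
\zeta_f+\nu_j\zeta_r=-\kappa_j\nu_j=2f^2-\tfrac12t^2-\tfrac32f\,\nu_j\qquad(j=1,2).
\]
Therefore $\zeta_r=-3f/2$ and $\zeta_f=2f^2-t^2/2$. So there is a smooth function $g$ of one variable such that
\begin{equation}\label{integrals}
\zeta=-\tfrac32fr+g(f),\qquad t^2=3r+4f^2-2g'(f).
\end{equation}
In particular $(f,t)$ are also local coordinates, and we use them from now on. We may assume that $\nu_1\nu_2\ne0$. With $\psi(f)=7f-g''(f)$, equation \eqref{integrals} yields
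\[
D_1=\partial_f+\Bigl(\frac\psi t-\frac32\Bigr)\partial_t,\qquad
D_2=\partial_f+\Bigl(\frac\psi t+\frac32\Bigr)\partial_t .
\]
Then \eqref{codazzi} gives $\omega_j=\beta_jf_j$, where
\[
\beta_1=\frac1{4t}-\frac{\psi}{2t^2},\qquad \beta_2=-\frac1{4t}-\frac{\psi}{2t^2}.
\]

Set $F_j=f_j^2$. The first equation in \eqref{hess} gives $D_2(\nu_1f_1)=\beta_1\nu_2f_1$. Since $D_2\nu_1=\frac12-\psi/t=(\nu_2-\nu_1)\beta_1$, this reduces to
\begin{equation}\label{transport}
D_2F_1=2\beta_1F_1 .
\end{equation}
The second equation in \eqref{hess} gives
\begin{align*}
\nu_1\,E_1f_1&=c_0+\zeta\kappa_1-\Bigl(\frac72-\frac\psi t\Bigr)F_1-\beta_2\nu_2F_2,\\
\nu_2\,E_2f_2&=c_0+\zeta\kappa_2-\Bigl(\frac72+\frac\psi t\Bigr)F_2-\beta_1\nu_1F_1 .
\end{align*}
We insert these expressions in $\Delta f=E_1f_1+E_2f_2+\beta_1F_1+\beta_2F_2$. The identity $|Z^\top|^2=|Z|^2-\zeta^2$ and the normal equation in \eqref{TN} then form the linear system
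\begin{equation}\label{system}
\begin{aligned}
\nu_1^2F_1+\nu_2^2F_2&=R_1:=2c_0r+|\xi|^2-\zeta^2,\\
B_1F_1+B_2F_2&=R_2:=\Bigl(\frac{f^2+t^2}2-c_1\Bigr)f-\zeta-\sum_{j=1}^2\frac{c_0+\zeta\kappa_j}{\nu_j},
\end{aligned}
\end{equation}
where
\[
B_1=\beta_1\Bigl(1-\frac{\nu_1}{\nu_2}\Bigr)-\frac{7t-2\psi}{2t\,\nu_1},\qquad
B_2=\beta_2\Bigl(1-\frac{\nu_2}{\nu_1}\Bigr)-\frac{7t+2\psi}{2t\,\nu_2}.
\]

By \eqref{integrals}, all the coefficients in \eqref{system} are rational functions of $t$ whose own coefficients are smooth functions of $f$. We expand them at $t=\infty$. From $r=O(t^2)$, $\zeta=-\frac12ft^2+O(1)$ and $\kappa_j/\nu_j=\frac12+O(t^{-1})$ we obtain
\begin{gather*}
B_1=\frac4t+O(t^{-2}),\qquad B_2=-\frac4t+O(t^{-2}),\\
R_1=O(t^4),\qquad R_2=\frac32ft^2+O(t).
\end{gather*}
The determinant $\nu_1^2B_2-\nu_2^2B_1=-8t+O(1)$ is not identically zero. So, on a smaller open set, $F_1$ coincides with the following rational function of $t$:
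\[
F_1=\frac{R_1B_2-\nu_2^2R_2}{\nu_1^2B_2-\nu_2^2B_1}=\frac3{16}\,f\,t^3+O(t^2).
\]
The leading coefficients of all the denominators are non-zero constants, so this expansion can be differentiated term by term in $f$ and in $t$.

For each fixed $f$, equation \eqref{transport} is an identity between rational functions of $t$ on an interval, and hence it holds for all large $t$. But its left-hand side is $\frac3{16}t^3+O(t^2)$, while its right-hand side is $O(t^2)$. This contradiction excludes Case~1.

\smallskip
\emph{Case 2: $f_2\equiv0$ and $f_1\ne0$.} By \eqref{hess}, $\omega_2\nu_1=0$. On an open set where $\nu_1=0$ we have $\kappa_1=-f/2$, and then $\omega_2=0$ by \eqref{codazzi}. So $\omega_2\equiv0$ in any case. Write $\kappa=\kappa_1$, $\mu=\kappa_2$, $\sigma=\omega_1$, and denote $E_1$ by a prime. The Codazzi and Gauss equations give $E_2\kappa=E_2\mu=0$ and
\[
\mu'=\sigma(\kappa-\mu),\qquad \sigma'=-\sigma^2-\kappa\mu .
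\]
These are the equations \eqref{structure} with $d=1$, $m_1=1$, $a=\sigma+i\mu$ and $b=\sigma-i\mu$.

Since $[E_1,E_2]=-\sigma E_2$, the functions annihilated by $E_2$ are preserved by $E_1$; in particular $E_2\sigma=0$. On the fields $xE_1+y\eta$ with $E_2x=E_2y=0$, the Laplacian is therefore given by the second line of \eqref{Lreal}, with $T=E_1$. Applying $\Delta$ to \eqref{twotype}, we obtain along an integral curve of $E_1$
\begin{equation}\label{quadratic}
(L^2+c_1L+c_0)(f\eta)=0 ,
\end{equation}
where $f$ is non-constant and has no zeros.

Let $\mathcal O$ be the $\C$-algebra generated by the functions $\sigma,\mu,\kappa,\kappa',\dots$ along this curve. These functions are analytic, so $\mathcal O$ is a domain. By Proposition~\ref{key}, the ring $\mathcal R/(\mathcal J_2+b\mathcal R)$ is spanned over $\C$ by finitely many monomials. By Lemma~\ref{relations} and induction on the weight, the same monomials span $\mathcal O$ over $\C[b]$. Hence the fraction field of $\mathcal O$ is the field of meromorphic functions on a compact Riemann surface. The non-constant function $f$ has a pole at some point $Q$ of this Riemann surface.

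Let $z$ be a local coordinate centred at $Q$. Let $\varepsilon>0$ be the largest ratio of the pole order at $Q$ to the weight, among the functions \eqref{gens}. Multiply each variable of weight $w$ by $z^{\varepsilon w}$ and let $z\to0$. By Lemma~\ref{relations}, the limit is a point $Q_\infty\ne0$ of $\mathcal C_2$. We claim that $\kappa=\mu=0$ and $\sigma\ne0$ at $Q_\infty$.

By Proposition~\ref{key}, $ab\ne0$ at $Q_\infty$, and $\dim\mathcal C_2=1$. As in the proof of that proposition, along the solution through $Q_\infty$ the functions $\kappa,a,b$ are either constants or constant multiples of $1/s$. Thus $a'/a=b'/b$, and \eqref{structure} gives $\kappa\equiv0$.

In the constant case we would have $\sigma=0$, $\mu\ne0$ and $L^2(f\eta)=\mu^5\eta\ne0$, which is impossible. So $\sigma=1/s$ and $f=\mu=f_0/s$. For constant $x$ and $y$, formula \eqref{Lreal} gives
\[
L\bigl(s^e(xT+y\eta)\bigr)=s^{e-2}\bigl(e^2(xT+y\eta)-(x-f_0y)(T-f_0\eta)\bigr).
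\]
This operation multiplies the quantity $f_0x+y$ by $e^2$. Applying it with $e=-1$ and then $e=-3$, we see that $L^2(f\eta)=0$ forces $9f_0=0$. The claim is proved.

The claim means that $\sigma$ has a pole at $Q$, and that $\kappa/\sigma$ and $\mu/\sigma$ vanish there. Then $(1/\sigma)'=1+\kappa\mu/\sigma^2$ takes the value $1$ at $Q$, so the form $ds=d(1/\sigma)/(1/\sigma)'$ is holomorphic at $Q$. Let $s$ be its primitive which vanishes at $Q$. The elements of $\mathcal O$ have Puiseux expansions in $s$, on which the prime acts as $d/ds$, and
\[
\sigma\sim\frac1s,\qquad \kappa,\mu=o\Bigl(\frac1s\Bigr),\qquad f\sim Cs^\beta\quad(C\ne0,\ -1<\beta<0).
\]
To leading order, $L$ therefore acts on each component as $D^2+s^{-1}D$. So the $\eta$-component of the left-hand side of \eqref{quadratic} has the non-zero leading term $C\beta^2(\beta-2)^2s^{\beta-4}$. This contradiction excludes Case~2 and completes the proof.
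\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that the hypersurface is not minimal, and let $I$ be a maximal interval of the profile curve on which $f\ne0$. By Lemma~\ref{relations}, the corresponding solution lies in $\mathcal C_{k-1}$.

By Proposition~\ref{key}, $\max_j|b_j|$ has a positive minimum on the intersection of $\mathcal C_{k-1}$ with the unit sphere. By homogeneity, there is a constant $K$ such that $\max_j|a_j|\le K\max_j|b_j|$ on $\mathcal C_{k-1}$.

Let $\Omega$ be the set of those $\omega\in\C$ for which $\mathcal C_{k-1}$ has a point with $b_1\ne0$ and $a_j=\omega\,\overline{N_j}^{\,2}\,b_j$ for all $j$. This set is bounded by $K$. It is also constructible, by Chevalley's theorem, and so it is finite. By \eqref{ab}, it contains $e^{2i\theta(s)}$ for every $s\in I$. Hence $\theta$ is constant on $I$.

By Proposition~\ref{lines}, $\gamma|_I$ generates part of one of the stated cones, on which $f=f_0/s$. This function does not tend to zero at any finite $s$, so $I$ is the whole domain of $\gamma$. Finally, $f$ is unbounded near the vertex, so the hypersurface contains no singular orbit.
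\end{proof}

\begin{remark}
No open part of a cone \eqref{cones} is complete. Theorem~\ref{main2} therefore shows that Maeta's conjecture holds, for every $k$, for complete $G$-invariant hypersurfaces. It holds without completeness when $d\ge2$ or $n$ is even. On the other hand, the first integrals \eqref{integrals} rely on the tangent equation being of first order in $f$. For this reason our argument does not apply to $3$-type or triharmonic surfaces without symmetry.
\end{remark}

\begin{example}
Theorem~\ref{main1} uses Lemma~\ref{arith} only for $m=1$ and $j=3$, and this instance can be checked directly. One finds
\[
u_3=(\alpha-2)(\alpha-4)(2\alpha-3)(2\alpha-5),\qquad
v_3=-\alpha\,(4\alpha^3-8\alpha^2+27\alpha+6).
\]
The zeros of $u_3$ are positive, while $v_3<0$ for every $\alpha>0$.
\end{example}

\end{document}
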